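\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\st}{\star}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\s}{\mathbf s}
\newcommand{\x}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\fR}{\mathfrak R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\bb}{\mathsf b}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\tors}{{\operatorname{\mathsf{-tors}}}}
\newcommand{\ctra}{{\operatorname{\mathsf{-ctra}}}}
\newcommand{\Cech}{\check C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb R Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Coind}{Coind}
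\DeclareMathOperator{\RCoind}{\mathbb R Coind}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{MGM duality without weak proregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 By a theorem of Positselski, the conventional and absolute derived
categories of $I$-torsion modules and of $I$-contramodules over
a commutative ring $R$ are equivalent when the ideal $I$ is weakly
proregular.
 We show that this hypothesis is not necessary, even for $I$-adically
complete rings.
 For every $m\ge2$ we construct a complete ring with an $m$-generated
ideal which is not weakly proregular, but for which all these
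equivalences hold.
 The bound on~$m$ is sharp: for a principal ideal, an $R$-linear
equivalence of conventional derived categories exists exactly when
the ideal becomes weakly proregular in the completion.
 With quotseparated contramodules in place of arbitrary ones, there are
examples for $m=1$ as well.
 The equivalences are induced by dedualizing complexes of a more general
kind, in terms of which we give a necessary and sufficient condition for
the duality to hold for an arbitrary finitely generated ideal.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{{}}
 Two abelian categories are attached to a finitely generated ideal $I$
in a commutative ring~$R$: the category $R\modl_{I\tors}$ of $I$-torsion
modules and the category $R\modl_{I\ctra}$ of $I$-contramodules, also
called derived $I$-complete modules.
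 The \emph{Matlis--Greenlees--May} (\emph{MGM}) \emph{duality} compares
them.
 In the form given to it by Positselski~\cite[Theorem~5.10 and
Example~5.8]{Pmgm}, who built on the work of
Dwyer--Greenlees~\cite{DG} and Porta--Shaul--Yekutieli~\cite{PSY}, it says
that for a \emph{weakly proregular} ideal $I$ there are $R$-linear
triangulated equivalences
\begin{equation} \label{mgm}
 \sD^\st(R\modl_{I\tors})\simeq\sD^\st(R\modl_{I\ctra}).
\end{equation}
 Here $\st$ is one of the four conventional derived category symbols
$\bb$, $+$, $-$, $\varnothing$ or one of the three absolute ones
$\abs+$, $\abs-$, $\abs$ (see~\cite[Appendix~A]{Pmgm}).

 It is suggested in~\cite[Section~0.9]{Pmgm} that weak proregularity is
essential for~\eqref{mgm}, and later results point in the same direction.
 The condition is equivalent to the full faithfulness of the functor
$\sD(R\modl_{I\tors})\rarrow\sD(R\modl)$ and to the idempotence of
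the right derived functor of maximal torsion submodule~\cite{Pdc};
see also~\cite{VY}.
 The recent extensions of~\eqref{mgm} to pseudo-dualizing
complexes~\cite{Pps} and to formal schemes~\cite{Pfs} assume weak
proregularity or Noetherianity.

\subsection{{}}
 One correction to this expectation is easy to make.
 Let $\fR=\varprojlim_nR/I^n$ be the completion of~$R$.
 For~\eqref{mgm} to hold, it is enough that the ideal $I\fR\subset\fR$ be
weakly proregular (Corollary~\ref{completion-suffices}).
 In particular, \eqref{mgm} holds whenever the ring $R/I$ is Noetherian.
 So the real question is whether~\eqref{mgm} is \emph{equivalent} to
the weak proregularity of $I\fR$.
 Our main result, Theorem~\ref{main}, answers it for every number of
generators.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item For principal ideals, the answer is positive.
 An $R$-linear equivalence~\eqref{mgm} with a conventional symbol exists
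if and only if $I\fR$ is weakly proregular.
\item For every $m\ge2$, the answer is negative.
 There is a ring $R=\fR$ with an $m$-generated ideal $I$ which is not
weakly proregular, and yet $R$-linear equivalences~\eqref{mgm} exist for
all seven symbols.
\end{enumerate}
 If one uses contramodules over the topological ring $\fR$, that is,
the \emph{quotseparated} $I$-contramodules of~\cite{Pdc}, then (b)~holds
for $m=1$ too.

\subsection{{}}
 In these examples the derived category of torsion modules is not a full
subcategory of $\sD(R\modl)$, so the equivalences do not come from
the theorem of Dwyer and Greenlees.
 They are induced by complexes which violate the finiteness axiom in
the definition of a dedualizing complex in~\cite[Section~5]{Pmgm}.
 In Section~\ref{dedualizing-secn} we replace that axiom by a generation
condition and strengthen the homothety axiom.
 The resulting \emph{generalized dedualizing complexes} induce
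equivalences for all seven symbols, with no assumption on the finitely
generated ideal~$I$.
 Conversely, such a complex exists whenever there is an $R$-linear
equivalence of bounded derived categories (Theorem~\ref{criterion}).

 That section is an adaptation of infinitely generated tilting theory,
and we claim no novelty for its method.
 The closest source is the paper of Positselski and
\v S\v tov\'\i\v cek~\cite{PS} on tilting objects in abelian categories;
for tilting complexes, see~\cite{NSZ,PV,Hrb}.
 The new ingredient is the construction in
Sections~\ref{extension-secn}--\ref{example-secn}.

\subsection{{}}
 Here is the idea of the construction; this paragraph is not used in
the proofs.
 Consider the trivial extension $\Z_p\ltimes\mathbb Q_p$, with $\Z_p$
discrete and $\mathbb Q_p$ carrying its $p$-adic topology.
 The derived categories of discrete modules and of contramodules over this
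topological ring are both glued from a $p$-torsion part and a part where
$p$ is invertible.
 The gluing functors have the form $\Theta\oplus\Theta[-1]$ and
$\Theta\oplus\Theta[1]$, where $\Theta$ is $p$-completion followed by
inverting~$p$.
 They differ by a shift, so one expects an equivalence.
 The object that induces it is a relative of the familiar tilting module
$\Z[1/p]\oplus\Z[1/p]/\Z$ (cf.~\cite{CX}).
 The topology of $\Z_p\ltimes\mathbb Q_p$ is not adic, but we find adic
rings whose Koszul complexes have a similar shape.
 The element~$p$ is replaced by a sequence of $m+1$ elements, and
the generators of $I$ act as commuting derivations of an auxiliary algebra.
 This algebra is obtained by repeatedly adjoining solutions of equations,
as in the method of algebra modifications~\cite{HH}.

\subsection{{}}
 Let us say what is not proved.
 Our necessary conditions concern $R$-linear equivalences of conventional
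derived categories.
 From an equivalence of unbounded derived categories we obtain only that
all contramodules are quotseparated, which settles the case of
a principal ideal.
 For $m\ge2$, we have no reformulation of Theorem~\ref{criterion} in terms
of elements of the ring.

\Section{Torsion, Complete, and Local Complexes} \label{prelim-secn}

 Let $S$ be a commutative ring and $\bt=(t_1,\dotsc,t_r)$ a sequence of its
elements; put $\bt^n=(t_1^n,\dotsc,t_r^n)$.
 The sign $\ot$ without a subscript and the sign $\RHom$ denote
the derived functors over the ambient ring, and $N^\vee=\RHom(N,S)$.
 For a set $X$, the direct sum of $X$ copies of $N$ is denoted by $N[X]$.

 The Koszul complexes $K(\bt^n)$, placed in the cohomological degrees from
$-r$ to~$0$, form a projective system.
 One has $K(\bt)^\vee\simeq K(\bt)[-r]$.
 Put
$$
 \Gamma_\bt=\varinjlim\nolimits_nK(\bt^n)^\vee,\qquad
 \Cech_\bt=\cone(\Gamma_\bt\to S),
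$$
$$
 \Lambda_\bt(N)=\RHom(\Gamma_\bt,N)=\holim_n K(\bt^n)\ot N.
$$
 So $\Gamma_\bt$ is the augmented \v Cech complex.
 It is quasi-isomorphic to a complex of free modules placed in the degrees
from $0$ to~$r$.

 A complex $N$ is called \emph{$\bt$-torsion} if
$\Gamma_\bt\ot N\rarrow N$ is an isomorphism in $\sD(S\modl)$, and
\emph{$\bt$-complete} if $N\rarrow\Lambda_\bt(N)$ is one.
 These conditions mean that the cohomology modules are torsion modules,
respectively contramodules, for the ideal~$(\bt)$.
 We call $N$ \emph{$\bt$-local} if $K(\bt)\ot N=0$; equivalently,
$\Gamma_\bt\ot N=0$, or $\Lambda_\bt(N)=0$.
 The two morphisms above always have $\bt$-local cones.
 If $N'$ is $\bt$-torsion, then $\RHom(N',N)$ is $\bt$-complete, and both
$\RHom(N',N)$ and $N'\ot N$ vanish when $N$ is $\bt$-local.
 For these facts, see~\cite{DG} and~\cite[Section~3]{Pmgm}.

\begin{lem} \label{nakayama}
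\textup{(a)} A morphism between two $\bt$-torsion complexes, or between
two $\bt$-complete complexes, is an isomorphism if it becomes one after
tensoring with $K(\bt)$. \par
\textup{(b)} If $N$ is $\bt$-complete and $K(\bt)\ot N\in\sD^{\le a}$,
then $N\in\sD^{\le a}$. \par
\textup{(c)} If $N$ is $\bt$-torsion and $K(\bt)\ot N$ has bounded
cohomology and finite projective dimension, then so does~$N$.
\end{lem}

\begin{proof}
 Part~(a) follows from the definitions.
 Both $K(\bt^n)$ and the cocone of $K(\bt^{n+1})\rarrow K(\bt^n)$ are
iterated extensions of copies of $K(\bt)$.
 In part~(b), the complexes $K(\bt^n)\ot N$ therefore belong to
$\sD^{\le a}$, and the transition maps are surjective on~$H^a$.
 So their homotopy limit belongs to $\sD^{\le a}$.
 In part~(c), the complexes $K(\bt^n)^\vee\ot N$ have uniformly bounded
cohomology and projective dimension, and $N$ is their homotopy colimit.
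\end{proof}

 By a \emph{tower} we mean a projective system $W=(W_n)_{n\ge1}$ of
complexes whose cohomology lies in a fixed finite range of degrees.
 A tower is \emph{pro-zero} if for every~$n$ some transition map
$W_{n'}\rarrow W_n$ vanishes in the derived category.
 It suffices to check this on cohomology, because a sufficiently long
composition of morphisms vanishing on cohomology is zero in this situation.
 Thus pro-zero towers are closed under cones.
 Two towers are \emph{pro-equivalent} if they are connected by a chain of
morphisms of towers with pro-zero cones.

\begin{lem} \label{bounded-torsion}
 Let $Y$ be a complex with bounded cohomology annihilated by a power of
the ideal $(\bt)$.
 Then the cones of the morphisms $Y\rarrow K(\bt^n)\ot Y$ form a pro-zero
tower.
\end{lem}

\begin{proof}
 One can assume that $Y$ is a module.
 The cone is then the part of $K(\bt^n)\ot Y$ in negative degrees, where
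the transition map from level $n'$ to level~$n$ is given by products of
the elements $t_i^{n'-n}$.
\end{proof}

 Now let $I$ be the ideal generated by a sequence $\s=(s_1,\dotsc,s_m)$ in
a commutative ring~$R$.
 It is \emph{weakly proregular} if the towers $H^i(K(\s^n))$ are pro-zero
for all $i<0$.
 For $m=1$ this means that the $s$-torsion in $R$ is bounded.
 We write
$$
 \sT=R\modl_{I\tors},\qquad \sC=R\modl_{I\ctra},\qquad
 \fR[[X]]=\varprojlim\nolimits_n(R/I^n)[X],
$$
and $\Delta_I(N)=H^0\Lambda_\s(N)$ for a module~$N$.
 The functor $\Delta_I$ is the reflector onto~$\sC$.

 Let $\sQ\subset\sC$ be the full subcategory of \emph{quotseparated}
contramodules, that is, of those which are quotients of $I$-adically
separated and complete modules.
 We use the following results of~\cite[Section~1]{Pdc}.
 The category $\sQ$ is abelian, is closed under cokernels and limits in
$R\modl$, and is equivalent to the category of contramodules over
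the topological ring~$\fR$.
 The free objects of $\sC$ and $\sQ$ are the modules $\Delta_I(R[X])$ and
$\fR[[X]]$, respectively.
 The natural map $\Delta_I(R[X])\rarrow\fR[[X]]$ is surjective, and
$\sC=\sQ$ if and only if it is bijective for all~$X$.

 Put
\begin{equation} \label{defect}
 Z_X(R)=\cone\bigl(\Lambda_\s(R[X])\rarrow\fR[[X]]\bigr).
\end{equation}
 This is an $\s$-complete complex, and $K(\s)\ot Z_X(R)$ is a cone of
$K(\s)\ot R[X]\rarrow K(\s)\ot\fR[[X]]$.
 If $I$ is weakly proregular, then $Z_X(R)=0$
\cite[Lemmas~2.5 and~2.7]{Pmgm}.
 If $Z_X(R)\in\sD^{\le-2}$ for all~$X$, then $\sC=\sQ$.

\begin{prop} \label{quotseparated}
\textup{(a)} If the ideal $I\fR\subset\fR$ is weakly proregular, then\/
$\sC=\sQ$. \par
\textup{(b)} For a principal ideal $I=(s)$, the converse holds.
\end{prop}

\begin{proof}
 Part~(a): since $Z_X(\fR)=0$, the complex $K(\s)\ot Z_X(R)$ is a direct sum
of copies of a cone of $K(\s)\ot R\rarrow K(\s)\ot\fR$.
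 The latter morphism is an isomorphism on~$H^0$.
 By Lemma~\ref{nakayama}(b), it suffices to show that it is surjective
on~$H^{-1}$.

 By assumption, the tower $K(\s^n)\ot\fR$ is pro-equivalent to
$\fR/(\s^n)$.
 Hence Lemma~\ref{bounded-torsion}, applied to $Y=K(\s)\ot\fR$, shows that
$H^{-1}(K(\s)\ot\fR)\rarrow H^{-1}(K(\s)\ot R/I^n)$ is injective for
some~$n$.
 Let $z\in\fR^m$ be a cycle, so $\sum s_iz_i=0$.
 Choose $z'\in R^m$ congruent to~$z$ modulo $I^n\fR$.
 Then $\sum s_iz'_i\in I^{n+1}$, so $z'$ can be made a cycle by changing
its entries by elements of~$I^n$.
 By the choice of~$n$, the class of this cycle maps to the class of~$z$.

 Part~(b): if $\sC=\sQ$, then $\fR=\Delta_I(R)$, and so
$\Delta_I(\fR[X])=\Delta_I(R[X])=\fR[[X]]$.
 The only other cohomology module of $\Lambda_s(\fR[X])$ is
the projective limit of the kernels of $s^n$ on $\fR[X]$ under
multiplication by~$s$.
 It vanishes because $\fR[X]$ is separated.
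 Thus $Z_X(\fR)=0$, and every element of $\fR[[X]]$ annihilated by~$s$
belongs to $\fR[X]$.
 If the $s$-torsion in $\fR$ were unbounded, there would be $a_n\in\fR$
with $s^na_n\ne0=s^{n+1}a_n$ for all $n\ge1$.
 The element $(s^na_n)_{n\ge1}\in\fR[[\mathbb N]]$ would give
a contradiction.
\end{proof}

\begin{cor} \label{completion-suffices}
 If the ideal $I\fR\subset\fR$ is weakly proregular, in particular if
$R/I$ is Noetherian, then there are $R$-linear equivalences\/
$\sD^\st(\sT)\simeq\sD^\st(\sC)$ for all seven symbols\/~$\st$.
\end{cor}

\begin{proof}
 The categories $\sT$ and $\sQ$ do not change when $(R,I)$ is replaced by
$(\fR,I\fR)$.
 By Proposition~\ref{quotseparated}(a), neither does~$\sC$.
 So~\cite[Theorem~5.10 and Example~5.8]{Pmgm} applies.
 If $R/I$ is Noetherian, then so is~$\fR$, and all its ideals are weakly
proregular.
\end{proof}

\Section{Generalized Dedualizing Complexes} \label{dedualizing-secn}

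 In this section $I$ is an arbitrary finitely generated ideal.
 For $N$, $N'\in\sT$, the module $\Hom_R(N,N')$ is a projective limit of
modules annihilated by powers of~$I$, so it belongs to~$\sQ$.
 For $P\in\sQ$, the module $N\ot_RP$ belongs to~$\sT$, and
$N\ot_R\fR[[X]]=N[X]$.
 Every element $(r_\xi)_{\xi\in X}\in\fR[[X]]$ defines a \emph{homothety}
$N\rarrow N[X]$, \ $b\longmapsto(r_\xi b)_{\xi\in X}$, which is natural
in~$N$.

 The category $\sT$ is Grothendieck, so every complex in it has
a homotopy injective resolution with injective terms~\cite{Ser}.
 We use these resolutions to define $\RHom_\sT$.
 A finite complex $B$ of $I$-torsion $R$-modules is called
a \emph{generalized dedualizing complex} if
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item there is an integer $d$ such that $H^i\RHom_\sT(B,N)=0$ for all
$N\in\sT$ and $i>d$;
\item the homothety morphism $\fR[[X]]\rarrow\RHom_\sT(B,B[X])$ is
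a quasi-isomorphism for every set~$X$;
\item if $N\in\sD^-(\sT)$ and $\RHom_\sT(B,N)=0$, then $N=0$.
\end{enumerate}

\begin{lem} \label{way-out}
 Let $B$ be concentrated in the degrees from $-a$ to~$0$ and
satisfy~\textup{(i)} with $d\ge a$.
 Then\/ $\RHom_\sT(B,{-})$ takes\/ $\sD^{\le0}(\sT)$ into\/ $\sD^{\le d}$.
\end{lem}

\begin{proof}
 Let $J$ be a resolution of $N\in\sD^{\le0}(\sT)$ as above.
 For $i>a$, the module $H^i\Hom_R(B,J)$ depends only on the part
$J^0\rarrow J^1\rarrow\dotsb$ of~$J$.
 This part is an injective resolution of a module.
\end{proof}

\begin{thm} \label{duality}
 A generalized dedualizing complex $B$ induces $R$-linear equivalences\/
$\sD^\st(\sT)\simeq\sD^\st(\sQ)$ for all seven symbols\/~$\st$.
 They are given by the derived functors of\/ $\Hom_R(B,{-})$ and
$B\ot_R{-}$.
\end{thm}

\begin{proof}
 Shift $B$ and choose~$d$ as in Lemma~\ref{way-out}.
 Then $G=\RHom_\sT(B,{-})$ is a functor $\sD^-(\sT)\rarrow\sD^-(\sQ)$.
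 It has a left adjoint~$F$, computed by applying $B\ot_R{-}$ to projective
resolutions in~$\sQ$, and $F(\sD^{\le0})\subset\sD^{\le0}$.

 By~(ii), the unit $P\rarrow GF(P)$ is an isomorphism for $P=\fR[[X]]$,
hence for all finite complexes of projective objects.
 For a bounded above complex of projectives~$P$, the cone of the unit is
therefore unchanged when $P$ is replaced by its silly truncation in
the degrees~$\le-r$.
 So this cone lies in $\sD^{\le d-r}$ for all~$r$, and vanishes.
 By~(iii), the counit is an isomorphism as well.
 Thus $F$ and $G$ are mutually inverse.

 For $P\in\sQ$ and $N\in\sD^{\le-d-1}(\sT)$ we get
$\Hom(N,FP)=\Hom(GN,P)=0$, so $FP\in\sD^{\ge-d}(\sT)$.
 Consequently, $\Hom_R(B,{-})$ takes injective resolutions of objects of
$\sT$ to complexes with cohomology in the degrees from $0$ to~$d$, and
$B\ot_R{-}$ takes projective resolutions of objects of $\sQ$ to complexes
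with cohomology in the degrees from $-d$ to~$0$.

 For a pair of adjoint DG-functors with these two properties,
\cite[Appendix~B]{Pmgm} constructs adjoint derived functors between
$\sD^\st(\sT)$ and $\sD^\st(\sQ)$ for all seven symbols.
 One resolves a complex termwise, applies the functor, truncates to
a finite complex of complexes, and totalizes.
 Totalizations of finite acyclic complexes of complexes are absolutely
acyclic.
 So, as in the proof of~\cite[Theorem~5.10]{Pmgm}, the adjunction
morphisms are isomorphisms provided that they are isomorphisms on
one-term complexes.
 On one-term complexes they are the unit and the counit for $F$ and~$G$.
\end{proof}

\begin{lem} \label{linear-equivalence}
 Let\/ $\sB$ be either\/ $\sC$ or\/~$\sQ$, let\/ $\st$ be a conventional
symbol, and let\/ $\Phi\colon\sD^\st(\sB)\rarrow\sD^\st(\sT)$ be
an $R$-linear triangulated equivalence.
 Then\/ $\sB=\sQ$, and the complex\/ $\Phi(\fR)$ satisfies~\textup{(ii)}.
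\end{lem}

\begin{proof}
 Let $\Pi(X)$ be the free object of $\sB$ generated by~$X$, and let $B$ be
the image under $\Phi$ of the free object with one generator.
 The object $\Pi(X)$ is the coproduct of $X$ copies of the latter in
$\sD^\st(\sB)$, and $B[X]$ is the coproduct of $X$ copies of $B$ in
$\sD^\st(\sT)$.
 Hence $\RHom_\sT(B,B[X])$ has cohomology only in degree~$0$, where it is
isomorphic to $\Pi(X)$ as an $R$-module.
 Under this isomorphism, the embeddings $B\rarrow B[X]$ correspond to
the generators.

 So the homotheties define an $R$-linear map $h\colon\fR[[X]]\rarrow\Pi(X)$
preserving the generators.
 Its composition with the natural surjection $\Pi(X)\rarrow\fR[[X]]$ is
an endomorphism of $\Pi(X)$ fixing the generators, hence the identity.
 Therefore both maps are isomorphisms.
\end{proof}

\begin{thm} \label{criterion}
 For any finitely generated ideal $I$ in a commutative ring~$R$,
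the following conditions are equivalent:
\begin{enumerate}
\item there is an $R$-linear triangulated equivalence\/
$\sD^\st(\sT)\simeq\sD^\st(\sC)$ for one of the symbols\/ $\st=\bb$, $+$,
or\/~$-$;
\item there are such equivalences for all seven symbols;
\item $\sC=\sQ$, and there exists a generalized dedualizing complex.
\end{enumerate}
 The same holds with\/ $\sQ$ in place of\/ $\sC$ throughout.
\end{thm}

\begin{proof}
 Theorem~\ref{duality} gives (3)~$\Rightarrow$~(2), and
(2)~$\Rightarrow$~(1) is trivial.
 Assume~(1).
 By Lemma~\ref{linear-equivalence}, we have an equivalence
$\Phi\colon\sD^\st(\sQ)\rarrow\sD^\st(\sT)$, and $\sC=\sQ$ in the case
of~$\sC$.

 One can assume that $\st=\bb$.
 Indeed, an object $N\in\sD^+$ is bounded if and only if for every
$N'\in\sD^+$ one has $\Hom(N,N'[-i])=0$ for $i\gg0$.
 To see the ``if'', take $N'$ to be the termwise direct sum (in~$\sT$) or
product (in~$\sQ$) of the complexes $(\tau_{\ge i}N)[i]$, \,$i\ge0$.
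 Dually, $N\in\sD^-$ is bounded if and only if for every $N'\in\sD^-$ one
has $\Hom(N'[i],N)=0$ for $i\gg0$.

 There is an integer~$c$ such that $\Phi(\sQ)\subset\sD^{\le c}$ and
$\Phi^{-1}(\sT)\subset\sD^{\le c}$.
 Otherwise, the product or the direct sum of a suitable sequence of modules
would have an unbounded image.
 Put $B=\Phi(\fR)$.
 It satisfies~(ii) by Lemma~\ref{linear-equivalence}.
 For bounded $N$ we have $H^i\RHom_\sT(B,N)=H^i\Phi^{-1}(N)$, which
gives~(i).

 Finally, let $N\in\sD^-(\sT)$ and $\RHom_\sT(B,N)=0$.
 By Lemma~\ref{way-out}, there is an integer~$d$ such that
$\RHom_\sT(B,\tau_{\ge-r}N)\in\sD^{\le d-r}$ for all~$r$.
 Then $\Phi^{-1}(\tau_{\ge-r}N)\in\sD^{\le d-r}$, and so
$\tau_{\ge-r}N\in\sD^{\le c+d-r}$ for all~$r$.
 Thus $N=0$.
\end{proof}

\Section{Dedualizing Complexes over Trivial Extension Rings}
\label{extension-secn}

 Let $A$ be a commutative ring and $\x$ a finite sequence of its elements.
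 Assume that $A$ is $\x$-complete and $(\x)$-adically separated.
 Put $S=A[[s_1,\dotsc,s_m]]$.
 We regard $A$ as the $S$-module $S/(\s)$; it is resolved by $K(\s)$, so
$A^\vee\simeq A[-m]$.
 In this section and the next one, $\ot$ and $\RHom$ are taken over~$S$.
 Consider the tower of finite complexes of flat $S$-modules
$$
 \theta_n=\cone\bigl(\Gamma_\x\to S\to K(\x^n)\bigr).
$$
 By Lemma~\ref{bounded-torsion},
\begin{equation} \label{theta-kills}
 \text{the tower $Y\ot\theta_n$ is pro-zero}
\end{equation}
whenever $Y$ has bounded cohomology annihilated by a power of~$(\x)$.

 Let $M$ be an $(\s)$-adically separated and complete $S$-module, and put
$M_n=M/(\s^n)M$.
 Our assumption on $M$ is that
\begin{equation} \label{key}
 \text{the towers $K(\s)\ot M_n$ and $A\ot\theta_n[m]$ are
 pro-equivalent.}
\end{equation}
 Let $R=S\ltimes M$ be the trivial extension ring, so $M^2=0$ in~$R$, and
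let $I=(\s)\subset R$.
 Then $R=\fR$, and $\fR[[X]]=S[[X]]\oplus M[[X]]$, where $S[[X]]$ and
$M[[X]]$ are the $(\s)$-adic completions of $S[X]$ and $M[X]$.
 The aim of this section is to construct a generalized dedualizing complex
for $(R,I)$.

 Put $E=\Gamma_\s\ot\Gamma_\x$ and $\widehat N=\RHom(E,N)$.
 For a tower $W$ and a complex of $S$-modules~$N$, set
$$
 \Xi_W(N)=\hocolim_n\RHom(W_n,N).
$$
 Composition and evaluation define morphisms
\begin{align*}
 \alpha_W&\colon\ \Xi_W(E)\ot\widehat N\rarrow\Xi_W(N),\\
 \beta_W&\colon\ \holim_n(W_n[X])\rarrow\RHom(\Xi_W(E),E[X]).
\end{align*}
 After homotopy injective resolutions of $E$, $N$, and $E[X]$ are chosen,
these are defined on the level of complexes.
 They are natural in $W$ and commute with cones and with tensoring by
Koszul complexes.
 For the tower $W=(M_n)$ we omit the subscript, and we put $L=\Xi(E)$.

\begin{lem} \label{alpha-beta}
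 The morphisms
$$
 \alpha\colon L\ot\widehat N\rarrow\Xi(N)\quad\text{and}\quad
 \beta\colon M[[X]]\rarrow\RHom(L,E[X])
$$
are isomorphisms for all $N$ and~$X$.
\end{lem}

\begin{proof}
 Call a tower $W$ \emph{good} if $\alpha_W$ and $\beta_W$ are isomorphisms
for all $N$ and~$X$.
 Good towers are closed under shifts and cones.
 For a pro-zero tower all four complexes vanish, so being good is invariant
under pro-equivalence.

 A tower of perfect $(\s,\x)$-torsion complexes is good.
 Indeed, in this case $\RHom(W_n,E)=W_n^\vee$, and both the maps
$W_n^\vee\ot\widehat N\rarrow W_n^\vee\ot N$ and
$W_n[X]\rarrow W_n\ot E[X]$ at level~$n$ are isomorphisms.
 In particular, the tower $A\ot K(\x^n)$ is good.

 Next, consider the constant tower $W=A\ot\Gamma_\x$.
 Since $A$ is $\x$-complete,
\begin{equation} \label{constant-tower}
 \Xi_W(E)=\RHom(\Gamma_\x,\,\Gamma_\x\ot A^\vee)=\Lambda_\x(A^\vee)=A^\vee.
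\end{equation}
 This is a perfect complex.
 So the source and the target of $\alpha_W$ are $\x$-complete, while those
of $\beta_W$ are $\x$-torsion.
 By Lemma~\ref{nakayama}(a), it suffices to check that
$K(\x)\ot W\simeq K(\x)\ot A$ is good, and this is a perfect
$(\s,\x)$-torsion complex.

 Therefore, the tower $A\ot\theta_n$ is good, and by~\eqref{key} so is
$K(\s)\ot M_n$.
 The source and the target of $\alpha$ are $\s$-torsion, and those of
$\beta$ are $\s$-complete.
 It remains to apply Lemma~\ref{nakayama}(a) again.
\end{proof}

\begin{lem} \label{invertible}
\textup{(a)} The complex $K(\s)\ot L$ is isomorphic to a shift of
$\Cech_\x\ot A$.
 The complex $L$ is $\s$-torsion and\/ $\x$-local, and has bounded
cohomology and finite projective dimension. \par
\textup{(b)} The complex\/ $\Xi(N)$ is\/ $\x$-local for every~$N$, and it
vanishes if $N$ is\/ $\x$-local.
 There is an integer $b$ such that\/ $\Xi(N)\in\sD^{\le b}$ for all
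modules~$N$. \par
\textup{(c)} If $V$ is $\s$-complete and\/ $\x$-local, then the natural
morphism $V\rarrow\RHom(L,L\ot V)$ is an isomorphism.
\end{lem}

\begin{proof}
 Part~(a): by~\eqref{key}, the complex $K(\s)\ot L$ is a shift of
$L'=\Xi_{(A\ot\theta_n)}(E)$.
 By~\eqref{theta-kills} for $Y=K(\x)\ot A$, the complex $L'$ is $\x$-local.
 By~\eqref{constant-tower}, there is a distinguished triangle
$$
 L'\rarrow\Xi_{(A\ot K(\x^n))}(E)\rarrow A^\vee\rarrow L'[1],
$$
whose second term is $\x$-torsion.
 Tensoring with $\Cech_\x$ gives $L'\simeq\Cech_\x\ot A^\vee[-1]$.
 The complex $L$ is $\s$-torsion by construction.
 The other assertions follow by Lemma~\ref{nakayama}(a) applied to
$K(\x)\ot L$ and Lemma~\ref{nakayama}(c) applied to~$L$.

 Part~(b) follows from part~(a) and the isomorphism~$\alpha$.
 Here one uses that $\widehat N=0$ for $\x$-local~$N$, and that
$\widehat N\in\sD^{\le0}$ for a module~$N$.

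 Part~(c): both sides are $\s$-complete, so we can tensor with $K(\s)$.
 This replaces $V$ by the $\x$-local complex of $A$-modules $V_0=A\ot V$.
 Put $L_0=A\ot L$.
 By adjunction, the morphism in question becomes
$$
 V_0\rarrow\RHom_A(L_0,\,L_0\ot_A^{\mathbb L}V_0).
$$
 Restricting the isomorphism of part~(a) along $A\rarrow S$, we see that
$L_0$ is a shift of $\Cech_\x\ot A$ in $\sD(A\modl)$.
 As $V_0$ is $\x$-local, the displayed morphism is an isomorphism.
\end{proof}

 Let $\sT_0$ be the category of $(\s)$-torsion $S$-modules.
 The sequence $\s$ is regular in~$S$, so $\sD(\sT_0)$ is the full
subcategory of $\s$-torsion complexes in $\sD(S\modl)$
\cite[Theorem~1.3 and Corollary~1.4]{Pmgm}.
 The restriction of scalars $\sT\rarrow\sT_0$, which we omit from
the notation, is exact.
 Its right adjoint takes $J\in\sT_0$ to the maximal $I$-torsion submodule
of $\Hom_S(R,J)$, that is, to
$$
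 \Coind(J)=J\oplus\varinjlim\nolimits_n\Hom_S(M_n,J).
$$
 The derived functor $\RCoind\colon\sD(\sT_0)\rarrow\sD(\sT)$ is right
adjoint to the restriction of scalars.
 As a complex of $S$-modules, $\RCoind(N)$ is $N\oplus\Xi(N)$, and
the counit is the projection onto~$N$.

 For $N\in\sD(\sT)$, a cone of the unit $N\rarrow\RCoind(N)$ is therefore
isomorphic over $S$ to $\Xi(N)$.
 By Lemma~\ref{invertible}(b), the unit is an isomorphism when $N$ is
$\x$-local.
 Hence, for every $N'\in\sD(\sT)$,
\begin{equation} \label{local-hom}
 \RHom_\sT(N',N)=\RHom(N',N)\qquad\text{if $N$ is $\x$-local.}
\end{equation}
 For arbitrary $N$, the cone of the unit is $\x$-local.
 Applying~\eqref{local-hom} to it, we obtain a distinguished triangle
\begin{equation} \label{hom-triangle}
 \RHom_\sT(N',N)\rarrow\RHom(N',N)\rarrow\RHom(N',\Xi(N))\rarrow{}.
\end{equation}

\begin{thm} \label{extension}
 Under the assumption~\eqref{key}, the object $B=\RCoind(E)$ is
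represented by a generalized dedualizing complex for the ideal $I$ in
the ring $R=S\ltimes M$.
\end{thm}

\begin{proof}
 Over $S$ we have $B=E\oplus L$.
 By Lemma~\ref{invertible}(a), this complex has bounded cohomology and
finite projective dimension over~$S$.
 In particular, $B$ is represented by a finite complex in~$\sT$.
 Condition~(i) follows from the triangle~\eqref{hom-triangle} and
Lemma~\ref{invertible}(b).

 To prove~(iii), suppose that $\RHom_\sT(B,N)=0$.
 Tensoring~\eqref{hom-triangle} with $K(\x)$ gives
$\RHom(B,K(\x)\ot N)=0$, and in particular $\RHom(E,K(\x)\ot N)=0$.
 So $K(\x)\ot N$ is both $(\s,\x)$-local and $(\s,\x)$-torsion, and
vanishes.
 Thus $N$ is $\x$-local, and~\eqref{local-hom} shows that $\RHom(L,N)=0$.
 By Lemma~\ref{invertible}(a), it follows that
$\RHom(A,N)=\RHom(\Cech_\x\ot A,N)=0$.
 Hence $K(\s)\ot N=0$, and $N=0$ because $N$ is $\s$-torsion.

 It remains to prove~(ii).
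 Put $F=S[[X]]=\Lambda_\s(S[X])$.
 Then $\widehat F=\Lambda_\x(F)=\RHom(E,E[X])$, and the completion morphism
$\gamma\colon F\rarrow\widehat F$ is given by the homotheties.
 Its cone $V$ is $\s$-complete and $\x$-local.
 The module $F$ embeds into a product of copies of~$A$, so it is
$(\x)$-adically separated, and $H^0(\gamma)$ is injective.
 Consequently,
\begin{equation} \label{gamma-sequence}
 0\rarrow H^i(F)\rarrow H^i(\widehat F)\rarrow H^i(V)\rarrow0
\end{equation}
is exact for all~$i$.

 Let $c\colon B[X]\rarrow\RCoind(E[X])$ be the morphism adjoint to
the direct sum of the counits, and let $C\in\sD(\sT)$ be its cone.
 Over~$S$, the morphism~$c$ is the direct sum of the identity of $E[X]$ and
the natural morphism $L[X]\rarrow\Xi(E[X])$.
 We have $L[X]=L\ot F$, since $L$ is $\s$-torsion.
 The isomorphism $\alpha$ identifies $L[X]\rarrow\Xi(E[X])$ with
$L\ot\gamma\colon L\ot F\rarrow L\ot\widehat F$.
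 So $C\simeq L\ot V$ over~$S$; in particular, $C$ is $\x$-local.

 By adjunction and Lemma~\ref{alpha-beta},
$$
 \RHom_\sT(B,\RCoind(E[X]))=\RHom(E\oplus L,\,E[X])
 \simeq\widehat F\oplus M[[X]].
$$
 By~\eqref{local-hom} and Lemma~\ref{invertible}(c), and because $E$ is
$\x$-torsion,
$$
 \RHom_\sT(B,C)=\RHom(L,L\ot V)\simeq V.
$$
 We obtain a long exact sequence
\begin{equation} \label{long-sequence}
 \dotsb\rarrow H^i\RHom_\sT(B,B[X])\overset u\rarrow
 H^i(\widehat F)\oplus H^i(M[[X]])\overset v\rarrow H^i(V)\rarrow\dotsb
\end{equation}

 Let us identify the maps.
 An element $\phi\in H^i(\widehat F)$, viewed as a morphism
$E\rarrow E[X][i]$, corresponds under the adjunction to $\RCoind(\phi)$.
 The restriction of the latter to $L$ is $\Xi(\phi)=\alpha\circ(L\ot\phi)$.
 So the restriction of~$v$ to $H^i(\widehat F)$ is the surjection
in~\eqref{gamma-sequence}.
 Hence $u$~is injective for all~$i$.
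 For $i\ne0$ the map~$v$ is bijective, and so $H^i\RHom_\sT(B,B[X])=0$.

 Now let $i=0$, and let $h$ be the homothety map.
 For $(\sigma,\mu)\in F\oplus M[[X]]=\fR[[X]]$ and $J\in\sT_0$,
the composition of the homothety $\Coind(J)\rarrow\Coind(J)[X]$ with
the projection to $J[X]$ takes $(a,\psi)$ to $\sigma a+\psi(\mu)$.
 Taking $J$ to run over the terms of an injective resolution of~$E$, we get
$$
 uh(\sigma,\mu)=(\gamma(\sigma),\mu),
$$
where the second summand is identified with $M[[X]]$ by~$\beta$ as above.
 Thus $h$~is injective, and $v$~vanishes on $M[[X]]$.
 By~\eqref{gamma-sequence}, the kernel of~$v$ is
$\gamma(F)\oplus M[[X]]$, which is the image of~$uh$.
 So $h$~is an isomorphism.
\end{proof}

\begin{prop} \label{defect-computed}
 Assume~\eqref{key}, and suppose that some element $x_0$ of the sequence\/
$\x$ is not nilpotent.
 Then $I\subset R$ is not weakly proregular.
 If $m\ge2$, then\/ $\sC=\sQ$.
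\end{prop}

\begin{proof}
 We compute the complex~\eqref{defect}.
 The summand $S\subset R$ does not contribute to it, as $\s$ is regular
in~$S$.
 By~\eqref{key}, there are isomorphisms, natural in~$X$,
$$
 K(\s)\ot M[[X]]\simeq\holim_n(K(\s)\ot M_n[X])\simeq
 \cone\bigl(\Gamma_\x\ot A[X]\to\Lambda_\x(A[X])\bigr)[m].
$$
 For a one-element set this gives
$K(\s)\ot M\simeq\cone(\Gamma_\x\ot A\to A)[m]$.
 Hence
$$
 K(\s)\ot Z_X(R)\simeq\cone\bigl(A[X]\to\Lambda_\x(A[X])\bigr)[m].
$$
 This complex belongs to $\sD^{\le-m}$.
 By Lemma~\ref{nakayama}(b), so does $Z_X(R)$, which proves the second
assertion.

 The module $H^0\Lambda_\x(A[X])$ maps onto the $(\x)$-adic completion of
$A[X]$.
 For $X=\mathbb N$, this completion contains the sequence $(x_0^n)_n$,
which does not belong to $A[X]$.
 So $Z_X(R)\ne0$, and $I$ is not weakly proregular.
\end{proof}

\Section{The Examples and the Main Theorem} \label{example-secn}

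 Fix a field $k$ and an integer $m\ge1$.
 Let $O=k[x_0,\dotsc,x_m]$ be the polynomial ring in $m+1$ variables, let
$\x=(x_0,\dotsc,x_m)$, and let $\m=(\x)\subset O$.

\begin{lem} \label{derivation}
 There exists a polynomial algebra $P_1$ over $O$, in infinitely many
variables, with an $O$-linear derivation $\partial$ such that
$\partial(P_1)=\m P_1$.
\end{lem}

\begin{proof}
 Start with $P^{(0)}=O$ and $\partial=0$.
 Let $P^{(r+1)}$ be obtained from $P^{(r)}$ by adjoining a variable
$y_{l,f}$ for each $0\le l\le m$ and each $f\in P^{(r)}$, and set
$\partial y_{l,f}=x_lf$.
 Let $P_1$ be the union of these algebras.
 Then $\partial(P_1)\supset\m P_1$ by construction, and the opposite
inclusion follows from the Leibniz rule.
\end{proof}

 Let $P$ be the $\m$-adic completion of the $m$-th tensor power of $P_1$
over~$O$.
 Being the completion of a free module over a Noetherian ring, $P$ is flat
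over~$O$.
 The derivations of the tensor factors extend to commuting derivations
$\partial_1$,~\dots,~$\partial_m$ of~$P$, and $\partial_iP\subset\m P$.
 Put
$$
 A=\{\,f\in P\mid\partial_1f=\dotsb=\partial_mf=0\,\}.
$$
 This is a subring of $P$ containing~$O$.
 As the kernel of an $O$-linear map $P\rarrow P^m$, it is $\x$-complete and
$(\x)$-adically separated.
 The ring $S=A[[s_1,\dotsc,s_m]]$ acts in~$P$, with $A$ acting by
multiplication and $s_i$ by~$\partial_i$.
 The power series converge because $\partial_iP\subset\m P$.

\begin{lem} \label{koszul-of-P}
\textup{(a)} One has $s_i^nP=\m^nP$ for all $i$ and~$n$. \par
\textup{(b)} One has $H^{-m}(K(\s)\ot P)=A$, and the other cohomology
modules of $K(\s)\ot P$ are annihilated by $x_0^m$,~\dots,~$x_m^m$.
\end{lem}

\begin{proof}
 Since $P_1$ is $O$-free, there are $O$-linear maps
$h_l\colon P_1\rarrow P_1$ with $\partial h_l=x_l$.
 Applying $h_l$ to the $i$-th tensor factor and completing, we get
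$x_lP\subset s_iP$.
 So $s_iP=\m P$, which implies part~(a).

 The complex $(K(\s)\ot P)[-m]$ is the termwise completion of the $m$-th
tensor power of the two-term complex $\partial\colon P_1\rarrow P_1$,
placed in the degrees $0$ and~$1$.
 On the two-term complex, $h_l$ is a homotopy between $x_l$ and
an endomorphism which vanishes in degree~$1$.
 So on the tensor power, $x_l^m$ is $O$-linearly homotopic to
an endomorphism which vanishes in all positive degrees.
 The homotopy extends to the completion, and part~(b) follows.
\end{proof}

\begin{prop} \label{module}
 There exists an $(\s)$-adically separated and complete $S$-module $M$
satisfying~\eqref{key}.
\end{prop}

\begin{proof}
 Put $Y_n=K(\s^n)\ot P$.
 We first show that
\begin{equation} \label{degree-one}
 H^i(\Gamma_\x\ot Y_n)=0\qquad\text{for $i\ne1$.}
\end{equation}
 By flatness, $\Gamma_\x\ot P$ has cohomology only in degree $m+1$.
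 As $K(\s^n)$ is concentrated in the degrees~$\ge-m$, we
get~\eqref{degree-one} for $i<1$.
 On the other hand, $Y_n$ is an iterated extension of copies of~$Y_1$.
 By Lemma~\ref{koszul-of-P}(b), its cohomology modules in the degrees
$-m<i\le0$ are $\x$-torsion, so they contribute only to
the degrees~$\le0$ in $\Gamma_\x\ot Y_n$.
 The module $H^{-m}(Y_n)$ contributes only to
the degrees~$\le-m+(m+1)=1$.
 This proves~\eqref{degree-one}.

 It follows that $\Cech_\x\ot Y_n\in\sD^{\le0}$.
 Put $N=\Lambda_\s(\Cech_\x\ot P)$, so that
$K(\s^n)\ot N\simeq\Cech_\x\ot Y_n$.
 By Lemma~\ref{nakayama}(b), we have $N\in\sD^{\le0}$.
 Define $M$ to be the $(\s)$-adic completion of $H^0(N)$.
 Then
$$
 M_n=H^0(N)/(\s^n)H^0(N)=H^0(\Cech_\x\ot Y_n).
$$

 We claim that the tower $(M_n)$ is pro-equivalent to
$W_n=\theta_n\ot Y_n$.
 By~\eqref{degree-one}, the complex $W_n$ has no cohomology in positive
degrees, and there is a commutative diagram with exact rows
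$$
\begin{array}{ccccccccc}
 0&\to&P/(\s^n)P&\to&M_n&\to&H^1(\Gamma_\x\ot Y_n)&\to&0\\
 &&\downarrow&&\downarrow&&\|\\
 0&\to&P/(\s^n,\x^n)P&\to&H^0(W_n)&\to&H^1(\Gamma_\x\ot Y_n)&\to&0.
\end{array}
$$
 The left vertical map is an isomorphism by Lemma~\ref{koszul-of-P}(a).
 So $M_n\simeq H^0(W_n)$, compatibly with the transition maps.
 For $i<0$, the vanishing~\eqref{degree-one} and the flatness of $P$ give
$$
 H^i(W_n)\simeq H^i(K(\x^n)\ot Y_n)\simeq H^i(K(\s^n)\ot P/(\x^n)P).
$$
 The transition map from level $n'$ to level~$n$ factors through
the map
$$
 H^i(K(\s^{n'})\ot P/(\x^n)P)\rarrow H^i(K(\s^n)\ot P/(\x^n)P).
$$
 The latter vanishes for large~$n'$, since the elements of $\s$ act
nilpotently in $P/(\x^n)P$.
 This proves the claim.

 Finally, consider the morphisms of towers
$$
 A[m]\ot\theta_n\rarrow K(\s)\ot P\ot\theta_n\rarrow
 K(\s)\ot K(\s^n)\ot P\ot\theta_n=K(\s)\ot W_n.
$$
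 The first one has a pro-zero cone by Lemma~\ref{koszul-of-P}(b)
and~\eqref{theta-kills}.
 The second one has a pro-zero cone by Lemma~\ref{bounded-torsion} for
$Y=K(\s)$.
 Together with the claim, this gives~\eqref{key}.
\end{proof}

 We can now prove the result announced in the introduction.

\begin{thm} \label{main}
\textup{(a)} Let $I$ be a principal ideal in a commutative ring~$R$.
 If there is an $R$-linear triangulated equivalence\/
$\sD^\st(R\modl_{I\tors})\simeq\sD^\st(R\modl_{I\ctra})$ for one of
the symbols\/ $\st=\bb$, $+$, $-$, or\/~$\varnothing$, then the ideal
$I\fR\subset\fR$ is weakly proregular.
 Conversely, if $I\fR$ is weakly proregular, then there are such
equivalences for all seven symbols. \par
\textup{(b)} For every field $k$ and every $m\ge2$, there exist
a commutative $k$-algebra $R$ and an ideal $I\subset R$ generated by
$m$~elements such that $R$ is $I$-adically separated and complete, $I$ is
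not weakly proregular, and there are $R$-linear triangulated equivalences
$$
 \sD^\st(R\modl_{I\tors})\simeq\sD^\st(R\modl_{I\ctra})
$$
for all the symbols\/ $\st=\bb$, $+$, $-$, $\varnothing$, $\abs+$,
$\abs-$, and\/~$\abs$. \par
\textup{(c)} If $R\modl_{I\ctra}$ is replaced by the category of
quotseparated $I$-contramodules, then part~\textup{(b)} holds for every
$m\ge1$.
\end{thm}

\begin{proof}
 The first assertion of part~(a) is Lemma~\ref{linear-equivalence}
combined with Proposition~\ref{quotseparated}(b).
 The second one is Corollary~\ref{completion-suffices}.

 For parts~(b) and~(c), take $R=S\ltimes M$ and $I=(\s)$, with $M$ from
Proposition~\ref{module}.
 By Theorem~\ref{extension} there is a generalized dedualizing complex, so
Theorem~\ref{duality} gives $\sD^\st(\sT)\simeq\sD^\st(\sQ)$ for all seven
symbols.
 The element $x_0\in O\subset A$ is not nilpotent.
 By Proposition~\ref{defect-computed}, the ideal $I$ is not weakly
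proregular, and $\sC=\sQ$ when $m\ge2$.
\end{proof}

\begin{rem}
 The finiteness axiom of~\cite[Section~5]{Pmgm} requires $K(\s)^\vee\ot B$
to be a compact object of $\sD(\sT)$.
 If a generalized dedualizing complex $B$ has this property, then~(ii)
gives
$$
 K(\s)\ot\fR[[X]]\simeq\RHom_\sT(K(\s)^\vee\ot B,\,B[X])
 \simeq(K(\s)\ot\fR)[X],
$$
that is, $Z_X(\fR)=0$ for all~$X$.
 By the proof of Proposition~\ref{defect-computed}, this fails for
the rings constructed above.
 So none of their generalized dedualizing complexes satisfies that axiom,
and the passage to the more general definition is unavoidable.
\end{rem}

\bigskip

\begin{thebibliography}{99}

\bibitem{CX}
 H.~Chen, C.~Xi.
 Good tilting modules and recollements of derived module categories.
 \textit{Proc.\ London Math.\ Soc.} \textbf{104} (2012).
 \texttt{arXiv:1012.2176}

\bibitem{DG}
 W.~G.~Dwyer, J.~P.~C.~Greenlees.
 Complete modules and torsion modules.
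 \textit{Amer.\ J.\ Math.} \textbf{124} (2002), 199--220.

\bibitem{HH}
 M.~Hochster, C.~Huneke.
 Applications of the existence of big Cohen--Macaulay algebras.
 \textit{Adv.\ Math.} \textbf{113} (1995), 45--117.

\bibitem{Hrb}
 M.~Hrbek.
 Topological endomorphism rings of tilting complexes.
 \texttt{arXiv:2205.11105}

\bibitem{NSZ}
 P.~Nicol\'as, M.~Saor\'\i n, A.~Zvonareva.
 Silting theory in triangulated categories with coproducts.
 \textit{J.\ Pure Appl.\ Algebra} \textbf{223} (2019), 2273--2319.

\bibitem{PSY}
 M.~Porta, L.~Shaul, A.~Yekutieli.
 On the homology of completion and torsion.
 \textit{Algebr.\ Represent.\ Theory} \textbf{17} (2014), 31--67;
 erratum, \textbf{18} (2015), 1401--1405.

\bibitem{Pmgm}
 L.~Positselski.
 Dedualizing complexes and MGM duality.
 \textit{J.\ Pure Appl.\ Algebra} \textbf{220} (2016), 3866--3909.
 \texttt{arXiv:1503.05523}

\bibitem{Pdc}
 L.~Positselski.
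 Remarks on derived complete modules and complexes.
 \textit{Math.\ Nachr.} \textbf{296} (2023).
 \texttt{arXiv:2002.12331}

\bibitem{Pps}
 L.~Positselski.
 Pseudo-dualizing complexes of torsion modules and semi-infinite MGM
 duality.
 \texttt{arXiv:2511.04571}

\bibitem{Pfs}
 L.~Positselski.
 Contraherent cosheaves of contramodules on Noetherian formal schemes.
 \texttt{arXiv:2603.27732}

\bibitem{PS}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 The tilting-cotilting correspondence.
 \textit{Int.\ Math.\ Res.\ Not.} (2021).
 \texttt{arXiv:1710.02230}

\bibitem{PV}
 C.~Psaroudakis, J.~Vit\'oria.
 Realisation functors in tilting theory.
 \textit{Math.\ Z.} \textbf{288} (2018).
 \texttt{arXiv:1511.02677}

\bibitem{Ser}
 C.~Serp\'e.
 Resolution of unbounded complexes in Grothendieck categories.
 \textit{J.\ Pure Appl.\ Algebra} \textbf{177} (2003), 103--112.

\bibitem{VY}
 R.~Vyas, A.~Yekutieli.
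 Weak proregularity, weak stability, and the noncommutative MGM
 equivalence.
 \textit{J.\ Algebra} \textbf{513} (2018), 265--325.

\end{thebibliography}

\end{document}
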